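# Solubility prediction of molecular crystals from the vibrations of a buried kink site

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the kink site free energy, which determines the solubility of a crystal, can be computed without sampling growth or dissolution. In a box with helical periodicity, the free energy of adding one growth unit is given exactly by the positional density of one unit cell at a kink buried inside the crystal. The identity holds at finite size, for anharmonic force fields, and in any solvent. It yields an estimator that uses one unbiased simulation and whose relative variance is bounded by an intensive quantity. For uniformly stable anharmonic crystals, we prove that the influence of the solvent and the surface decays exponentially with the crystal thickness. One solvent-free simulation then provides the crystal's contribution for all solvents, at a cost that depends neither on the solubility nor on the attachment barrier. The work is theoretical, and no simulations are reported.

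## 1 Introduction

Solubility controls both the crystallization of a drug and its absorption. To predict it, one must find the concentration at which the solute has the same chemical potential in solution as in the crystal. A recent study with machine-learned potentials, in which the crystal was treated harmonically, identified the crystal as the harder half of this problem [1].

The anharmonic chemical potential of a crystal is usually obtained by transforming the whole crystal into a solvable reference. This is done along a thermodynamic integration path [2–4] or, more recently, with a trained normalizing flow [5].

Bjelobrk *et al.* proposed a local alternative [6]. They used Metadynamics to sample the attachment of one molecule at a surface kink and interpolated the free energy difference, $\Delta F$, to zero over a series of concentrations. The method requires restraints on the surrounding surface and was run for at least 750 ns per concentration. Its authors place its lower limit at a solute mass fraction of about 0.01. It has since been extended to salts [7], and pathway and alchemical kink calculations have been developed for minerals [8,9]. All these calculations fill or empty a solvated kink. To identify the result with a bulk property, they assume that the surface is equivalent before and after attachment.

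Here we make this equivalence an exact symmetry and use it to eliminate the attachment process. Consider a crystal whose lower part is frozen. In a suitable box, adding a growth unit at the top is the same, up to a translation, as unfreezing one at the bottom. The unfrozen unit is surrounded by crystal. It only has to vibrate, and does not need to diffuse, desolvate or find its orientation.

The closest earlier result is the sequential cavity formula of Gamarnik and Katz [10], which expresses the free energy of a lattice model through one conditional probability. It assumes a finite set of spin values and strong spatial mixing. A vibrating crystal has neither property, since a rigid shift of a distant boundary displaces every molecule. Sequential freezing also underlies hypothetical scanning [11] and Chib's method [12], which use a product of many conditional probabilities. Its Gaussian counterpart is the prediction formula of Szegő and of Helson and Lowdenslager [13]. Helical boundaries go back to Kramers and Wannier [14], high-index faces were used for solubility calculations by Kolafa [15], and self-referential methods compare crystals of different sizes [16].

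To our knowledge, three results are new: the exact kink identity for an off-lattice crystal in contact with its solution, the intensive variance bound that follows from it, and the convergence proof in the presence of acoustic phonons and an arbitrary interface.

## 2 Kink site observables

### 2.1 Helical simulation box

Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be primitive lattice vectors, with cell volume $v$. The growth unit is one primitive cell. It contains $\nu_s$ molecules of species $s$, so cocrystals and solvates are included. For an integer $L$, we make the box periodic along

$$\mathbf A=L\mathbf a_1-\mathbf a_2,\qquad \mathbf B=L\mathbf a_2-\mathbf a_3. \tag{1}$$

Its cross section has area $S$ and unit normal $\mathbf e$. Since $(\mathbf a_1,\mathbf A,\mathbf B)$ is again a primitive basis, we can orient $\mathbf e$ so that $S\,\mathbf e\cdot\mathbf a_1=v$.

The cell $(n_1,n_2,n_3)$ is a periodic image of the cell at $j\mathbf a_1$, where

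$$j=n_1+Ln_2+L^2n_3. \tag{2}$$

A single integer therefore labels all cells, and one layer contains $L^2$ of them. The cells $j\le0$ form a half crystal with one step and one kink per box, and cell 1 is the kink site. Filling this site translates the half crystal by $\mathbf a_1$. In a conventional box, a whole layer must be added to achieve a translation.

### 2.2 Buried kink density

We freeze the cells $j\le0$ in a periodic reference structure with potential energy $u$ per cell. Above them we place $N_s$ mobile molecules of each species, which form further crystal layers and the solution. A piston at height $\ell$ applies the pressure $P$. With $\beta=1/k_\mathrm BT$, the Gibbs energy is defined by

$$e^{-\beta G(\mathbf N)}=\frac1{\prod_sN_s!}\int d\ell\,dX\;e^{-\beta[U(X,\ell)+PS\ell]}, \tag{3}$$

where $X$ denotes the mobile coordinates. We omit kinetic factors, which cancel between the phases. Configurations that differ by a relabeling of equivalent atoms within a molecule are counted once.

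The *buried kink density*, $\rho$, is the equilibrium probability density of finding the molecules of cell 1 at their reference coordinates.

### 2.3 Solvent-free column and estimator

In a defect-free crystal, cell $j$ is described by $q_j=(y_j,w_j)\in\mathbb R^m$. Here $y_j$ is the displacement of one chosen atom, and $w_j$ contains the displacements of the other atoms relative to it.

The *solvent-free column* consists of the frozen half crystal, $n=HL^2$ mobile cells forming $H$ layers, and a rigid cap of reference crystal that follows $y_n$. Let $E(q_1,\dots,q_n)$ be its energy relative to the reference structure, including the load $PS\,\mathbf e\cdot y_n$. We define

$$Z_n=\int e^{-\beta E}\,dq_1\cdots dq_n,\qquad G_n=n(u+Pv)-k_\mathrm BT\ln Z_n, \tag{4}$$

for every integer $n$, with $Z_0=1$. The density of $q_1$ at zero is denoted by $\rho_n$.

For each sampled frame, let $E_0$ and $f$ be the values of $E$ and $\partial E/\partial q_1$ after $q_1$ has been reset to zero. Given a positive definite $m\times m$ matrix $\mathsf K$, we record

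$$Y=Y_{\max}\exp\!\Big\{\beta(E-E_0)-\tfrac\beta2(q_1+\mathsf K^{-1}f)^{\mathsf T}\mathsf K\,(q_1+\mathsf K^{-1}f)\Big\}, \tag{5}$$

where $Y_{\max}=\det(\beta\mathsf K/2\pi)^{1/2}$. This is an importance-weighted density estimator in the sense of Chen [17]. It costs one additional local energy and force evaluation per frame.

## 3 Computational Details

### 3.1 Force fields

For Eq. (3) we assume a classical, translation-invariant force field of finite range, which may contain many-body terms. The frozen crystal and the piston are impenetrable, and the partition functions are finite.

For the defect-free crystal we write the energy relative to the reference as $\sum_jV(\xi_j)$, with $V(0)=0$. The local distortion is

$$\xi_j=(y_{j+s}-y_j,\;w_{j+s})_s,$$

where $s$ runs over the offsets (2) with $|n_1|,|n_2|,|n_3|\le r$. We take $L>4r$ and set $R=4rL^2$, so that $|s|\le R/2$. We also define the increments $\eta_j=(y_j-y_{j-1},w_j)$ and the elastic norm

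$$D=\sum_j\Big(|w_j|^2+\sum_{s\in\{1,L,L^2\}}|y_j-y_{j-s}|^2\Big). \tag{6}$$

Two further conditions are used where indicated.

**(H1) Bounded curvature.** $V$ has continuous, bounded second derivatives, and $Z_n$ is finite. Convexity is not required. An atomistic potential can be brought into this form by modifying it at thermally inaccessible distortions.

**(H2) Uniform stability.** There is a $\kappa>0$, independent of $L$, such that in every configuration the second variation of the energy is at least $\kappa D(\delta)$. Here $\delta$ is any perturbation with finitely many nonzero increments.

Condition (H2) holds for every uniformly convex $V$, however anharmonic. It also holds for a harmonic crystal with stable acoustic and optical branches, plus an anharmonic term of sufficiently small curvature.

Throughout, $C$ and $\gamma$ denote positive constants that depend only on the crystal model, $\mathsf K$, $T$ and $P$. They do not depend on $L$, $H$ or the solvent. The value of $C$ may change between equations.

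### 3.2 Simulation protocol

The lattice vectors and the reference structure are taken from the bulk crystal at $(T,P)$. This avoids lateral strain, as is necessary in any slab calculation [18]. The solvent-free column is then simulated without bias, and $Y$ is averaged along the trajectory. The matrix $\mathsf K$ is chosen such that $\partial^2E/\partial q_1^2\le\mathsf K$ in all configurations. Under (H1), one matrix serves for all $L$ and all $n\ge2$.

The solution is treated in a separate homogeneous box by established methods [3,4]. Its chemical potential at number density $c$ is

$$\mu_\mathrm{sol}(c)=k_\mathrm BT\ln(c/z_\mathrm{int})+\mu_\mathrm{ex}(c).$$

Here $\mu_\mathrm{ex}$ is the solvation free energy, and $z_\mathrm{int}$ is the configurational integral of an isolated molecule with one atom fixed.

## 4 Results

We first relate growth to the buried kink. All proofs are given in the supporting information (SI).

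**Result 1 (kink identity).** *For every box size and every composition with $N_s\ge\nu_s$, the free energy of adding one growth unit is*

$$\mu_\mathrm k\equiv G(\mathbf N)-G(\mathbf N-\boldsymbol\nu)=u+Pv+k_\mathrm BT\ln\rho. \tag{7}$$

*Likewise, for the solvent-free column,*

$$\mu_n\equiv G_n-G_{n-1}=u+Pv+k_\mathrm BT\ln\rho_n. \tag{8}$$

Neither (H1) nor (H2) is needed. The left-hand side of Eq. (7) includes all states of the unrestrained surface, such as rough steps, adsorbed solvent and misoriented molecules. The right-hand side is measured inside the crystal.

Equation (8) also gives $G_n/n=(\mu_1+\dots+\mu_n)/n$. Hence, whenever $\mu_n$ converges, its limit is

$$\mu_\mathrm c=\lim_{n\to\infty}G_n/n.$$

This is the chemical potential per cell of an infinitely thick crystal with lateral periods (1). The frozen boundary cannot leave an offset in it.

As a check, consider a one-dimensional chain with an arbitrary nearest-neighbor potential $\phi$. At constant pressure its bond lengths are independent, with density $e^{-\beta[\phi(a)+Pa]}/z$, where $z$ is the normalization. For any reference spacing $a$, Eq. (8) returns $-k_\mathrm BT\ln z$, the exact chemical potential.

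The identity also controls the statistical error.

**Result 2 (intensive variance).** *Under (H1), for $n\ge2$, we have $\langle Y\rangle=\rho_n$ and $0<Y\le Y_{\max}$. Moreover,*

$$\frac{\operatorname{Var}Y}{\langle Y\rangle^2}\le e^{\beta(\mu_\mathrm E-\mu_n)}-1,\qquad \mu_\mathrm E=u+Pv+k_\mathrm BT\ln Y_{\max}. \tag{9}$$

Here $\mu_\mathrm E$ is the chemical potential of an Einstein crystal with stiffness $\mathsf K$. The exponent is thus a free energy difference for one cell.

For a one-step estimate of the whole crystal, the corresponding exponent is extensive. Suppose, for example, that a harmonic crystal is reweighted to a Gaussian reference whose mode stiffnesses differ by factors $\lambda_i$. Gaussian integration gives the relative variance

$$\prod_i\frac{\lambda_i}{\sqrt{2\lambda_i-1}}-1,$$

or infinity if any $\lambda_i\le1/2$. This grows exponentially with $n$ if a fixed fraction of the modes has a fixed mismatch. Intermediate states and trained flows are introduced to overcome this loss of overlap. Equation (9) avoids it without either.

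It remains to show that the solvent can be removed.

**Result 3 (independence of solvent and surface).** *Assume (H1), (H2) and $n=HL^2$ with $H\ge L$. Then $\mu_n$ converges to $\mu_\mathrm c$, and*

$$\big|e^{\beta(\mu_n-\mu_\mathrm c)}-1\big|\le CL^4\sqrt H\,e^{-\gamma H/L}. \tag{10}$$

*Now consider a solvated box whose lowest $n+R$ mobile cells form such a defect-free crystal. Let the remaining molecules and the piston be confined above these cells and interact only with cells $j>n$. They may be otherwise arbitrary. If $\langle|\eta_j|^2\rangle\le b^2$ for $n<j\le n+R$, then*

$$\big|e^{\beta(\mu_\mathrm k-\mu_\mathrm c)}-1\big|\le CL^4(\sqrt H+b)\,e^{-\gamma H/L}. \tag{11}$$

The solvent and the surface enter Eq. (11) only through $b$, a vibrational amplitude within the crystal. A closed helical box therefore equilibrates at the saturation chemical potential, within this error, for every loading that leaves the crystal thick enough. The solvent-free column has the same chemical potential.

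For a one-component crystal with $\nu$ molecules per cell, the whole curve $\Delta F(c)=\mu_\mathrm c/\nu-\mu_\mathrm{sol}(c)$ is now available. Its zero is estimated from

$$c^*=z_\mathrm{int}\,\overline Y^{\,1/\nu}\exp\!\Big\{\beta\Big[\frac{u+Pv}{\nu}-\mu_\mathrm{ex}(c^*)\Big]\Big\}, \tag{12}$$

where $\overline Y$ is the trajectory average. For a dilute, non-associating solute, $\mu_\mathrm{ex}$ takes its infinite-dilution value and Eq. (12) is explicit.

**Result 4 (sampling time).** *Assume (H1) and (H2), and let $0<\varepsilon<1$. Sample the column by equilibrated overdamped Langevin dynamics with unit mobility. Then*

$$H=\lceil CL\ln(L/\varepsilon)\rceil\ \text{layers}\qquad\text{and a time}\qquad t=CH^2/\varepsilon^2 \tag{13}$$

*suffice to determine $\beta\mu_\mathrm c$ within $\varepsilon$, with probability at least 0.9.*

Suppose that $\beta\mu_\mathrm{sol}$ is known within $\varepsilon_\mathrm{sol}$, and that $d(\beta\mu_\mathrm{sol})/d\ln c\ge\Gamma>0$ between the estimated and the true solubility. By the mean value theorem, the error in $\ln c^*$ is then at most $(\varepsilon/\nu+\varepsilon_\mathrm{sol})/\Gamma$. Since the slope tends to 1 at high dilution, the relative accuracy does not deteriorate for poorly soluble compounds. Table 1 summarizes the comparison with the surface kink method.

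**Table 1.** Surface and buried kink calculations.

| | Surface kink [6] | Buried kink |
|---|---|---|
| Equivalence of the surface before and after growth | assumed | exact symmetry |
| Growth and dissolution events | sampled with a bias | not needed |
| Simulations containing the crystal | one per solvent and concentration | one for all solvents |
| Separate calculation for the solution | not needed | needed |
| Lower solubility limit | mass fraction of about 0.01 | none |
| Error control | empirical | Eqs. (9)–(11) and (13) |

The remaining size effect is the lateral periodicity contained in $\mu_\mathrm c$, which involves no surface, step or kink. For a harmonic crystal at zero stress, the SI shows that $\mu_\mathrm c$ differs from the infinite-crystal phonon result by at most $Ck_\mathrm BT/L^3$. For anharmonic crystals we have not proved a rate in $L$. It must be checked by varying the box, as in other periodic calculations.

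There are three further limitations.

- Condition (H2) is a model assumption. Atomistic force fields are not globally convex, and the condition excludes orientational disorder. Results 1 and 2 do not use it, but without it the rates in Results 3 and 4 are unproved.
- The bound (9) can be large for a cell with many atoms. In that case $\rho_n$ can be factorized exactly into three-dimensional conditional densities by freezing the atoms of cell 1 in turn. This takes one simulation per atom of the cell, whatever the box size.
- Thermodynamic integration averages over all molecules, whereas $Y$ is local. We do not claim a shorter computing time than an optimized integration.

## 5 Conclusions

In a helical box, the free energy of crystal growth equals the free energy of unfreezing one buried cell. This turns the kink criterion for solubility into an exact identity and replaces a rare-event calculation by a vibrational average. Surface restraints, concentration control and the series of two-phase simulations become unnecessary, and the lower limit on the accessible solubility disappears.

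The resulting estimator needs no integration path or trained map, and its relative variance has an intensive bound. For uniformly stable anharmonic crystals, its thickness error and sampling time are bounded as well. Errors of the force field itself are unaffected. The practical efficiency remains to be measured, and the urea and naphthalene models of Ref. [6] would be natural test cases.

---

# Supporting information

## Kink identity (Result 1)

Let $U_k(X,\ell)$ be the energy of the mobile molecules, the piston and the frozen cells $j\le k$, minus the energy of these frozen cells alone. Thus $U=U_0$ in Eq. (3).

Appending cell $k+1$ to the frozen cells $j\le k$ changes their energy by an amount that is independent of $k$, by translation invariance. Summing over $k$ identifies this amount with $u$. If $X_1$ denotes the reference coordinates of cell 1, then

$$U_0(X\cup X_1,\ell)=u+U_1(X,\ell)=u+U_0(X-\mathbf a_1,\ell-v/S). \tag{S1}$$

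There are $\prod_sN_s!/(N_s-\nu_s)!$ ways to assign mobile molecules to $X_1$. Therefore

$$\rho=\frac{e^{\beta G(\mathbf N)}}{\prod_s(N_s-\nu_s)!}\int d\ell\,dX\;e^{-\beta[U_0(X\cup X_1,\ell)+PS\ell]},$$

where $X$ now contains $\mathbf N-\boldsymbol\nu$ molecules. We insert Eq. (S1) and shift $X$ by $\mathbf a_1$ and $\ell$ by $v/S$. This gives

$$\rho=e^{\beta G(\mathbf N)}\,e^{-\beta(u+Pv)}\,e^{-\beta G(\mathbf N-\boldsymbol\nu)},$$

which is Eq. (7). The finite range was used only to define $U_k$ and $u$. The identity therefore also holds for long-range forces whenever these energies are well defined.

For the column, setting $q_1=0$ and renumbering the cells produces the column with $n-1$ cells. Hence

$$\rho_n=Z_{n-1}/Z_n, \tag{S2}$$

which is Eq. (8). ∎

## Variance bound (Result 2)

Write $Y=g\,e^{\beta(E-E_0)}$. At fixed $q_2,\dots,q_n$, the function $g$ is a normalized Gaussian in $q_1$. Integrating over $q_1$ first gives

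$$\langle Y\rangle=Z_n^{-1}\int g\,e^{-\beta E_0}\,dq_1\cdots dq_n=Z_{n-1}/Z_n=\rho_n.$$

By Taylor's theorem,

$$E-E_0\le f\cdot q_1+\tfrac12q_1^{\mathsf T}\mathsf Kq_1\le\tfrac12(q_1+\mathsf K^{-1}f)^{\mathsf T}\mathsf K\,(q_1+\mathsf K^{-1}f).$$

Thus $Y\le Y_{\max}$, and so $\langle Y^2\rangle/\langle Y\rangle^2\le Y_{\max}/\rho_n$. By Eq. (8), the last ratio equals $e^{\beta(\mu_\mathrm E-\mu_n)}$. ∎

## Decay of surface effects (Result 3)

The proof combines exponential weights [19] with a coupling of Langevin dynamics [20]. We apply both to the increments $\eta_j$, which removes rigid shifts from the problem. The change of variables from $q$ to $\eta$ has unit Jacobian. Below, sequences are sequences of increments, and $\|\cdot\|$ is the Euclidean norm over all $j$.

### Weighted stability

Let $\psi$ have finitely many nonzero increments, and let $y$ be the corresponding displacements. An integer $0\le t\le R$ can be written as $t_1+Lt_2+L^2t_3$, with $0\le t_1,t_2<L$ and $0\le t_3\le4r$. The triangle inequality then gives

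$$\|y_{\cdot+t}-y\|\le(t_1+t_2+t_3)\,D(\psi)^{1/2}\le CL\,D(\psi)^{1/2}. \tag{S3}$$

The offsets occurring in $\xi$ require at most $3r$ steps of size $1$, $L$ or $L^2$. Each difference in Eq. (6) is a sum of at most $L^2$ increments. Hence

$$\|\xi(\psi)\|^2\le CD(\psi),\qquad \|\psi\|^2\le D(\psi)\le3L^4\|\psi\|^2. \tag{S4}$$

For $|a|R\le1$, let $\xi_j^a(\psi)$ be $\xi_j$ evaluated on the sequence $(e^{a(i-j)}\psi_i)_i$. We claim that

$$\|\xi^a(\psi)-\xi(\psi)\|\le C|a|L^3D(\psi)^{1/2}. \tag{S5}$$

For the $w$ components, this follows from $|e^{as}-1|\le C|a|L^2$. For a $y$ component with $s>0$, summation by parts gives

$$\sum_{t=1}^s(e^{at}-1)(y_{j+t}-y_{j+t-1})=\sum_{t=1}^s\big(e^{at}-e^{a(t-1)}\big)(y_{j+s}-y_{j+t-1}).$$

For $s<0$, the corresponding difference is

$$\sum_{t=s+2}^{0}\big(e^{at}-e^{a(t-1)}\big)(y_{j+t-1}-y_{j+s}).$$

Each sum has at most $R$ terms, with coefficients of magnitude at most $3|a|$. Applying Eq. (S3) to each term proves Eq. (S5).

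Let $Q$ be the Hessian bilinear form of the energy at any configuration, or an average of such forms. Write $e^{\pm\alpha\cdot}\psi$ for the sequence $(e^{\pm\alpha j}\psi_j)_j$. Since $\xi_j(e^{\pm\alpha\cdot}\psi)=e^{\pm\alpha j}\xi_j^{\pm\alpha}(\psi)$, the prefactors cancel term by term in

$$Q[e^{\alpha\cdot}\psi,e^{-\alpha\cdot}\psi]=\sum_jV_j''\big[\xi_j^\alpha(\psi),\xi_j^{-\alpha}(\psi)\big].$$

By (H1), (S4) and (S5), this differs from $Q[\psi,\psi]$ by at most $C(\alpha L^3+\alpha^2L^6)D(\psi)$. We choose $\alpha=\gamma/L^3$ with $\gamma$ sufficiently small. Then $\alpha R\le1$, and (H2) gives

$$Q[e^{\alpha\cdot}\psi,e^{-\alpha\cdot}\psi]\ge\tfrac\kappa2D(\psi). \tag{S6}$$

### Conditional density of the kink cell

Let $p$ be the conditional density of $q_1$ at zero, given all other coordinates. Its average is the buried kink density, both in the column and in the solvated box. It depends on at most $(4r+1)^3$ cells, all with $j\le R+1\le n$.

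By (H1) and (H2), the Hessian of the energy in $q_1$ lies between $\kappa$ and $C$. Let $\hat q$ be the minimizer in $q_1$. The upper bound shows that the conditional density at $\hat q$ is at most $C$. The lower bound then gives

$$p\le Ce^{-\beta\kappa|\hat q|^2/2}.$$

Denote conditional averages by $\langle\cdot\rangle_1$. Integration by parts gives $\langle(q_1-\hat q)\cdot\partial_{q_1}E\rangle_1=mk_\mathrm BT$, so $\langle|q_1-\hat q|^2\rangle_1\le mk_\mathrm BT/\kappa$. For $j\ne1$, (H1) therefore yields

$$|\partial_{q_j}\ln p|=\beta\big|\langle\partial_{q_j}E(q_1,\dots)-\partial_{q_j}E(0,\dots)\rangle_1\big|\le C\langle|q_1|\rangle_1\le C(1+|\hat q|).$$

Multiplying the two displayed bounds shows that $p$ and its gradient are bounded by $C$.

### Influence of the upper boundary

Fix $\zeta=(\eta_{n+1},\dots,\eta_{n+R})$, and let $\langle\cdot\rangle_\zeta$ be the conditional Boltzmann average over $\eta_1,\dots,\eta_n$. Higher increments share no term $V$ with these variables, and the load is linear in the increments. This average thus depends on the upper part of the system only through $\zeta$. In particular, $\langle p\rangle_{\zeta=0}=\rho_n$.

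Consider two copies of the dynamics $d\eta=-\nabla_\eta E\,dt+\sqrt{2k_\mathrm BT}\,dW$, with boundary values $\zeta$ and $0$. Each starts in its own equilibrium, and both are driven by the same noise. Let $\delta$ be their difference on $1\le j\le n$, extended by zero, and set $\psi=e^{-\alpha\cdot}\delta$. The noise and the load cancel, so

$$\frac12\frac d{dt}\|\psi\|^2=-Q[e^{\alpha\cdot}\psi,e^{-\alpha\cdot}\psi]-Q[\zeta,e^{-\alpha\cdot}\psi].$$

Here $Q$ is averaged along the segment joining the two configurations.

Only sites $j>n-R$ contribute to the last term. By (H1), (S4) and (S5), its magnitude is at most $CL^2e^{-\alpha n}\|\zeta\|D(\psi)^{1/2}$. Equation (S6), Young's inequality and $D(\psi)\ge\|\psi\|^2$ now give

$$\frac12\frac d{dt}\|\psi\|^2\le-\frac\kappa4\|\psi\|^2+CL^4e^{-2\alpha n}\|\zeta\|^2.$$

For every realization of the noise, it follows that

$$\limsup_{t\to\infty}\|\psi\|\le CL^2e^{-\alpha n}\|\zeta\|.$$

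Each argument of $p$ is a sum of at most $R+1$ increments with $j\le R+1$. By the Cauchy–Schwarz inequality, it differs between the copies by at most $CL\|\psi\|$. Both copies are stationary, and $p$ is bounded and Lipschitz. Averaging and letting $t\to\infty$ therefore gives

$$|\langle p\rangle_\zeta-\rho_n|\le CL^3e^{-\alpha n}\|\zeta\|. \tag{S7}$$

### Convergence of the column

Consider a column with $n'\ge n$ cells. Its load can be written as $PSL^{-2}\,\mathbf e\cdot\sum_j(y_j-y_{j-L^2})$, and $S\le CL^2$. The linear part of $E$ at $\eta=0$ is thus a sum of at most $Cn'$ local terms with bounded coefficients. By Eq. (S4), its magnitude is at most $C\sqrt{n'D(\eta)}$. Together with (H2) and Young's inequality, this gives

$$E(\eta)\ge\tfrac\kappa4\|\eta\|^2-Cn',\qquad \eta\cdot\nabla E(\eta)\ge\tfrac\kappa2\|\eta\|^2-Cn'.$$

We integrate the first inequality and apply equipartition, $\langle\eta\cdot\nabla E\rangle=mn'k_\mathrm BT$, to the second. The result is

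$$Z_{n'}\le C^{n'},\qquad\langle\|\eta\|^2\rangle\le Cn'. \tag{S8}$$

For $n\le n'\le2n$, averaging Eq. (S7) over $\zeta$ in the longer column gives

$$|\rho_{n'}-\rho_n|\le CL^3\sqrt n\,e^{-\alpha n}. \tag{S9}$$

We apply this bound successively at $n,2n,4n,\dots$. Since $\alpha n\ge\gamma$ and $\sum_k2^{k/2}e^{-(2^k-1)\gamma}$ converges, Eq. (S9) holds for all $n'\ge n$ with a larger $C$. The sequence $\rho_n$ therefore has a limit, $\rho_\infty$.

By Eqs. (S2) and (S8), $\rho_1\cdots\rho_{n'}=1/Z_{n'}\ge C^{-n'}$. Hence $\rho_\infty\ge1/C$, uniformly in $L$, and

$$\mu_\mathrm c=u+Pv+k_\mathrm BT\ln\rho_\infty.$$

Letting $n'\to\infty$ in Eq. (S9), dividing by $\rho_\infty$ and setting $n=HL^2$ proves Eq. (10).

### Solvated box

Measure the coordinates of the remaining molecules and of the piston relative to $y_{n+R}$. This change of variables has unit Jacobian. By translation invariance, their interactions and their domain of integration then depend only on the relative coordinates and on $\zeta$. The term $PS\ell$ supplies the same linear load as in the column.

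The conditional distribution of $\eta_1,\dots,\eta_n$ is therefore the one used in Eq. (S7). Since $\langle\|\zeta\|\rangle\le b\sqrt R\le CLb$, we obtain

$$|\rho-\rho_n|\le CL^4b\,e^{-\gamma H/L}.$$

Combining this with Eqs. (7) and (10) and with $\rho_\infty\ge1/C$ proves Eq. (11). ∎

## Sampling time (Result 4)

Each $y_j$ in the column is a sum of at most $H$ differences $y_i-y_{i-L^2}$, and each difference occurs in at most $H$ of these sums. Hence $\sum_{j=1}^n|q_j|^2\le H^2D$. By (H2), the Hessian of $E$ in the coordinates $q$ is at least $\lambda=\kappa/H^2$.

The Bakry–Émery criterion [21] states that overdamped Langevin dynamics with unit mobility, in a potential with Hessian at least $\lambda>0$, has a spectral gap of at least $\lambda$. The equilibrium autocovariance of $Y$ at lag $\tau$ is thus at most $e^{-\lambda\tau}\operatorname{Var}Y$. With Result 2, this gives

$$\frac{\operatorname{Var}\overline Y}{\rho_n^2}\le\frac{2H^2}{\kappa t}\,\frac{Y_{\max}}{\rho_n}.$$

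For $H$ as in Eq. (13), Eq. (10) gives $|\rho_n/\rho_\infty-1|\le\varepsilon/4$. In particular, $Y_{\max}/\rho_n\le C$. For $t$ as in Eq. (13), Chebyshev's inequality then gives $|\overline Y/\rho_n-1|\le\varepsilon/4$ with probability at least 0.9. In that event, $|\ln(\overline Y/\rho_\infty)|\le\varepsilon$. ∎

## Lateral size effect for a harmonic crystal

Let $P=0$, and let $V$ be a quadratic form satisfying (H2) for all $L>4r$. Denote the Fourier transform of the force constants, in the coordinates $(y,w)$, by $\Phi(\mathbf k)$, with $\mathbf k\in[-\pi,\pi]^3$.

In the increments, the Hessian of the column is a block Toeplitz matrix $T_n$. Its symbol is a trigonometric polynomial, bounded below by $\kappa$, with determinant

$$\det\Phi(\theta,L\theta,L^2\theta)\,/\,|1-e^{i\theta}|^6.$$

For a continuous positive definite symbol, Szegő's theorem states that $n^{-1}\ln\det T_n$ tends to the average of the logarithm of the symbol's determinant [22]. Since $\ln|1-e^{i\theta}|$ averages to zero,

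$$\mu_\mathrm c=u+\frac{k_\mathrm BT}{4\pi}\int_0^{2\pi}\ln\det\frac{\beta\,\Phi(\theta,L\theta,L^2\theta)}{2\pi}\,d\theta.$$

This is the classical phonon free energy, with the Brillouin zone average replaced by an average along a closed line.

These lines become dense as $L$ grows, so (H2) implies $\det\Phi\ge|\mathbf k|^6/C$ throughout the zone. The three diagonal entries belonging to $y$ are $O(|\mathbf k|^2)$, so Hadamard's inequality gives $\det\Phi\le C|\mathbf k|^6$. Because $\det\Phi$ is a trigonometric polynomial, its derivatives of order $d\le4$ are $O(|\mathbf k|^{6-d})$. The derivatives of $h=\ln(\det\Phi+\sigma)$ of order $1\le d\le4$ are therefore bounded by $C|\mathbf k|^{-d}$, uniformly in $\sigma>0$.

To bound the Fourier coefficient $\hat h(\mathbf n)$ for $\mathbf n\ne0$, integrate by parts once along the largest component of $\mathbf n$. Then split the integral with a smooth cutoff at $|\mathbf k|\sim1/|\mathbf n|$. The inner part is at most $C|\mathbf n|^{-3}$. After three more integrations by parts, the outer part obeys the same bound. Thus $|\hat h(\mathbf n)|\le C|\mathbf n|^{-3}$.

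The zone average of $h$ is $\hat h(0)$. Its line average is the sum of $\hat h(\mathbf n)$ over all $\mathbf n$ with $n_1+Ln_2+L^2n_3=0$. These vectors are

$$\mathbf n=i(L,-1,0)+j(0,L,-1),\qquad i,j\in\mathbb Z,$$

and they satisfy $|\mathbf n|\ge(L-1)\sqrt{i^2+j^2}$. The two averages therefore differ by at most

$$CL^{-3}\sum_{(i,j)\ne(0,0)}(i^2+j^2)^{-3/2}\le CL^{-3}.$$

Letting $\sigma\to0$ by monotone convergence gives the bound stated in Section 4. ∎
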